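\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\renewcommand\P{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\wt{\widetilde}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the general position theorem \\[1mm]
for Legendrian curves in $\P(T^*Z)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
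\end{center}

\vspace*{0.7cm}

\begin{quote}
{\small
\noindent {\bf Abstract}\hspace*{0.1cm}
Forstneri\v c and L\'arusson proved that a compact family of holomorphic Legendrian curves from a compact bordered Riemann surface to a projectivised cotangent bundle can be deformed to a family of horizontal curves if its vertical members are nondegenerate. We give a short proof. The deformation comes from an explicit formula, applied to a function with an essential singularity just outside the surface. The proof allows any compact Hausdorff parameter space and all nonconstant vertical curves, and a variant of it covers curves of class $\Ascr^r$. Finally, we show that constant curves may be allowed as well, which answers a question of Forstneri\v c and L\'arusson.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Legendrian curve, projectivised cotangent bundle, bordered Riemann surface, general position, Wronskian

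\vspace*{0.1cm}
\noindent{\bf MSC (2020)}\hspace*{0.1cm} 53D10; 32E30, 32H02

\vspace*{0.1cm}
\noindent{\bf }\hspace*{0.1cm} }
\end{quote}

\section{Introduction}\label{sec:intro}

Let $Z$ be a complex manifold of dimension $n+1\ge2$, and let $\pi\colon X=\P(T^*Z)\to Z$ be its {\em projectivised cotangent bundle}. Over a coordinate chart $B\subset Z$, which we identify with a domain in $\C^{n+1}$, we have $\pi^{-1}(B)=B\times\CP^n$ with coordinates $(z,[\zeta])$. The standard contact structure of $X$ is defined there by the equation
\[
	\zeta\cdot dz=\zeta_0\,dz_0+\cdots+\zeta_n\,dz_n=0 .
\]
A holomorphic map $f$ from a connected Riemann surface to $X$ is a {\em Legendrian curve} if it is tangent to this structure. It is {\em vertical} if $\pi\circ f$ is constant, and {\em horizontal} otherwise. A vertical curve is {\em nondegenerate} if it lies in no hyperplane of the fibre $\CP^n$.

Let $M$ be a compact bordered Riemann surface. Forstneri\v c and L\'arusson showed that each vertical curve $M\to X$ becomes horizontal after a suitable small Legendrian deformation \cite[Proposition 11]{FL22}. Their parametric general position theorem \cite[Theorem 19]{FL22} extends this to a family $(f_p)_{p\in P}$ of Legendrian curves, where $P$ is a compact locally contractible set in a Euclidean space. Suppose that the vertical members of the family are nondegenerate, and that $f_p$ is horizontal for all $p$ in a compact set $Q\subset P$. The theorem provides a Legendrian homotopy which is fixed on $Q$, contains no degenerate vertical curves, and ends at a family of horizontal curves.

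The purpose of this paper is to give a short proof of this theorem, in a stronger form (see Theorem \ref{th:main}). We take two ideas from \cite{FL22}. The first is to keep the $\CP^n$-component $[h]$ of a curve $f=(g,[h])$ fixed, so that the permitted perturbations $u$ of $g$ are the solutions of the linear equation $h\cdot du=0$. The second is to combine finitely many local deformations by cutting off their time variable. In \cite{FL22}, the equation is solved by integration, and the periods are removed by means of convex integration, Mergelyan approximation, and the implicit function theorem. The liftings $h$ come from an Oka principle, and nonconstant perturbations come from a separate general position theorem \cite[Theorem 9]{FL22}, proved by transversality.

We replace these arguments by two observations. First, there is a differential operator $\psi\mapsto u$, with coefficients polynomial in $h$ and its derivatives, which turns every holomorphic function $\psi$ into a solution (see Lemma \ref{lem:formula}). Hence there are no periods, and continuity in the parameter is automatic. Secondly, if $\psi$ has an essential singularity at a point outside $M$ at which the given curves are holomorphic, then $g+su$ cannot be constant for any $s\ne0$ (see Proposition \ref{prop:local}). So every curve that is moved at all becomes horizontal, and the cut-off functions need no further attention.

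Our formula is a form of the classical expression for the envelope of a family of lines, that is, of the Legendre transformation. It is related to the integral-free formulas of Weierstrass for null curves (see the appendix of \cite{KUY}) and of Bryant \cite[Theorem F]{Bryant} for Legendrian curves in $\CP^3$. Alarc\'on, Forstneri\v c, and L\'arusson proved a Runge theorem by applying Bryant's formula to perturbations that vanish to high order on a finite set \cite[Theorem 3.2]{AFL21}. They also noted that the discontinuity of that formula is an obstacle to its use in families \cite[Remark 2.6]{AFL21}. In our formula the required vanishing is supplied by the square of a Wronskian, which varies continuously with the curve.

Sects.\ \ref{sec:formula}--\ref{sec:main} contain the whole proof for curves holomorphic near $M$, the setting in which the theorem is stated in \cite{FL22}. It is remarked there that the theorem also holds for curves of class $\Ascr^r$. Since our formula loses derivatives, we treat this class in Sect.\ \ref{sec:Ar} by a linear period argument and Baire's theorem.

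Forstneri\v c and L\'arusson left open whether degenerate vertical curves may be allowed \cite[Sects.\ 1 and 6]{FL22}. Theorem \ref{th:main} allows all of them except the constant ones. In Sect.\ \ref{sec:constant}, which is not needed for the main result, we remove this last restriction (see Theorem \ref{th:all}). We do not consider the h-principles of \cite[Sect.\ 7]{FL22}, whose proofs do not use the general position theorem.

\section{Legendrian curves with a prescribed vertical component}\label{sec:formula}

Throughout the paper, $M$ is a connected compact bordered Riemann surface, realised as a smoothly bounded domain in an open Riemann surface $\wt M$. We use the following classical facts about an open Riemann surface (see \cite[Sects.\ 26 and 30]{Forster} and \cite[Chap.\ 2]{F17}). Its holomorphic line bundles are trivial. There are holomorphic functions with any prescribed effective divisor, and holomorphic functions with any prescribed finite jets at finitely many points. Finitely many holomorphic functions without common zeros generate the unit ideal. In particular, we can fix a holomorphic $1$-form $\theta$ without zeros on $\wt M$, and we write $\phi'=d\phi/\theta$.

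Let $\Lscr(M,X)$ be the set of germs along $M$ of holomorphic Legendrian curves in $X$. When we call a subset of $\Lscr(M,X)$ open, we refer to uniform convergence on $M$. A {\em family} $(f_p)_{p\in P}$ in $\Lscr(M,X)$ is a continuous map $U\times P\to X$ which is holomorphic and Legendrian in the first variable. Here $P$ is a compact Hausdorff space and $U$ is a connected open neighbourhood of $M$ which, as in \cite{FL22}, we are free to shrink. A {\em homotopy} of $(f_p)$ is a family $(f^t_p)$ over $P\times[0,1]$ with $f^0_p=f_p$. We say that there is an {\em arbitrarily small} homotopy with given properties if, for any given $k$, it can be chosen with $f_p^t$ as close to $f_p$ in $\Cscr^k(M,X)$ as we wish, uniformly in $(p,t)$.

Over a chart $B$, a holomorphic curve $f=(g,[h])$ is Legendrian if and only if $h\cdot g'=0$. We call $[h]$ its {\em vertical component}.

\begin{lemma}\label{lem:formula}
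Let $h=(h_0,\ldots,h_n)$ and $\psi$ be holomorphic on an open subset of $\wt M$. Set $W=h_0h_1'-h_0'h_1$, $h^\perp=(h_1,-h_0,0,\ldots,0)$, and
\begin{equation}\label{eq:u}
	u=W\psi\,(h^\perp)'-(2W'\psi+W\psi')\,h^\perp .
\end{equation}
Then $h\cdot u=W^2\psi$ and $h\cdot u'=0$.
\end{lemma}

\begin{proof}
We have $h\cdot h^\perp=h'\cdot (h^\perp)'=0$ and $h\cdot(h^\perp)'=-h'\cdot h^\perp=W$. Hence $h\cdot u=W^2\psi$ and $h'\cdot u=(W^2\psi)'$, so $h\cdot u'=(h\cdot u)'-h'\cdot u=0$.
\end{proof}

For $n=1$, the curve $u$ is the envelope of the lines $\{z: h(x)\cdot z=\phi(x)\}$. One finds it by solving $h\cdot u=\phi$, $h'\cdot u=\phi'$, and the choice $\phi=W^2\psi$ cancels the denominator in Cramer's rule.

\section{Deformations near a vertical curve}\label{sec:local}

\begin{proposition}\label{prop:local}
Let $f_*$ be a nonconstant vertical curve over a point of a chart $B$. Then $f_*$ has an open neighbourhood $\Omega\subset\Lscr(M,X)$, consisting of curves over $B$, such that every family $(f_p)_{p\in K}$ in $\Omega$ has a homotopy $(f^s_p)$ with the following properties:
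\begin{enumerate}[\rm (i)]
\item $f^s_p$ is horizontal for all $p\in K$ and $s\in(0,1]$, and
\item the vertical component of $f^s_p$ does not depend on $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
By triviality of line bundles, the vertical component of $f_*$ lifts to a holomorphic map $h_*$ from a neighbourhood of $M$ to $\C^{n+1}\setminus\{0\}$. Choose a holomorphic map $v$ from this neighbourhood to $\C^{n+1}$ with $h_*\cdot v=1$. Since $f_*$ is not constant, we may renumber the coordinates so that the first two components of $h_*$ are linearly independent over $\C$. Let $\Omega$ consist of the Legendrian curves that can be written on $M$ as $f=(g,[h])$ with
\begin{equation}\label{eq:Omega}
	g(M)\subset B,\qquad h\cdot v=1,\qquad h_0,h_1\ \text{linearly independent over $\C$}.
\end{equation}
In terms of any homogeneous coordinates $\zeta$ of the vertical component, we have $h=\zeta/(\zeta\cdot v)$. Hence $h$ depends continuously on $f$, and $\Omega$ is an open neighbourhood of $f_*$.

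Let $f_p=(g_p,[h_p])$, $p\in K$, be a family in $\Omega$, normalised in this way. By compactness, $g_p$ and $h_p$ are defined and holomorphic on one connected open neighbourhood $U$ of $M$, and they are continuous on $U\times K$. Pick a point $a\in U\setminus M$ and a function $\varphi\in\Oscr(U)$ whose only zero is $a$. Apply Lemma \ref{lem:formula} on $U\setminus\{a\}$ to $h_p$ and $\psi=e^{1/\varphi}$. The resulting maps $u_p$ depend continuously on $p$ by the Cauchy estimates. On a smaller neighbourhood of $M$ and for small $\epsilon>0$, the formula
\begin{equation}\label{eq:push}
	f^s_p=(g_p+\epsilon s\,u_p,[h_p]),\qquad p\in K,\ s\in[0,1],
\end{equation}
defines a homotopy of curves over $B$. They are Legendrian because $h_p\cdot u_p'=0$.

Suppose that $g_p+\epsilon s\,u_p$ equals a constant $c$ for some $p$ and some $s>0$. Taking the product with $h_p$ and using the identity principle, we get
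\[
	\epsilon s\,W_p^2\,\psi=h_p\cdot(c-g_p)\qquad\text{on } U\setminus\{a\}.
\]
The right-hand side and the Wronskian $W_p$ are holomorphic on $U$, and $W_p\not\equiv0$ by the last condition in \eqref{eq:Omega}. Thus $\psi$ is meromorphic at $a$, a contradiction.
\end{proof}

For a single curve we recover \cite[Proposition 11]{FL22}.

\begin{corollary}\label{cor:single}
Every vertical curve $f\in\Lscr(M,X)$ has an arbitrarily small homotopy $(f^t)$ such that $f^t$ is horizontal for all $t>0$ and has the same vertical component as $f$ over a given chart.
\end{corollary}

\begin{proof}
If $f$ is nonconstant, apply the proposition with $K$ a point and take $s=\epsilon t$ for small $\epsilon>0$. If $f=(g,[h])$ is constant, take $f^t=(g+\epsilon t\psi b,[h])$, where $b\ne0$ is a vector with $h\cdot b=0$ and $\psi\in\Oscr(\wt M)$ is nonconstant.
\end{proof}

\section{The parametric general position theorem}\label{sec:main}

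\begin{theorem}\label{th:main}
Let $X=\P(T^*Z)$, where $Z$ is a complex manifold with $\dim Z\ge2$, and let $M$ be a compact bordered Riemann surface. Let $Q$ be a closed subset of a compact Hausdorff space $P$, and let $(f_p)_{p\in P}$ be a family in $\Lscr(M,X)$ such that
\begin{enumerate}[\rm (a)]
\item the curves $f_p$ with $p\in Q$ are horizontal, and
\item none of the curves $f_p$ is constant.
\end{enumerate}
Then there is an arbitrarily small homotopy $(f^t_p)$ in $\Lscr(M,X)$ such that
\begin{enumerate}[\rm (1)]
\item $f^t_p=f_p$ if $t=0$ or $p\in Q$, and
\item $f^t_p$ is horizontal for all $p\in P$ and $t\in(0,1]$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 19]{FL22}. Indeed, nondegenerate vertical curves are nonconstant, and by (2) the only vertical curves in the homotopy are those of the given family.

\begin{proof}
The set $P_0$ of those $p$ for which $f_p$ is vertical is compact and does not meet $Q$. By (b), Urysohn's lemma, and compactness, there are open sets $\Omega_1,\ldots,\Omega_m$ as in Proposition \ref{prop:local} and continuous functions $\chi_1,\ldots,\chi_m\colon P\to[0,1]$, with supports $K_j\subset P\setminus Q$, such that
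\[
	\chi_1+\cdots+\chi_m>0\ \text{ on } P_0,\qquad f_p\in\Omega_j\ \text{ for } p\in K_j .
\]
Starting from $F_0(p,t)=f_p$, we construct families $F_1,\ldots,F_m$ over $P\times[0,1]$ with
\begin{equation}\label{eq:stay}
	F_j(K_i\times[0,1])\subset\Omega_i,\qquad i=1,\ldots,m .
\end{equation}
Given $F_{j-1}$, let $G^s(p,t)$ be the homotopy of its restriction to $K_j\times[0,1]$ provided by Proposition \ref{prop:local}. For $\epsilon_j\in(0,1]$ set
\[
	F_j(p,t)=
	\begin{cases}
	G^{\epsilon_j t\chi_j(p)}(p,t) & \text{if } p\in K_j,\\
	F_{j-1}(p,t) & \text{if } \chi_j(p)=0 .
	\end{cases}
\]
The two cases describe closed sets covering $P$, and the definitions agree on the overlap, so $F_j$ is a family. As $\epsilon_j\to0$, it converges to $F_{j-1}$ uniformly on a neighbourhood of $M$, and uniformly in $(p,t)$. So for small $\epsilon_j$ the open condition \eqref{eq:stay} holds, and the change in $\Cscr^k(M,X)$ is as small as we wish.

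Put $f^t_p=F_m(p,t)$. If $t\chi_j(p)=0$ for all $j$, then $f^t_p=f_p$; this gives (1). Otherwise, let $j$ be the last index with $t\chi_j(p)>0$. Then $f^t_p=F_j(p,t)$, which is horizontal by Proposition \ref{prop:local}(i). For $t>0$ the first case can only occur if $p\notin P_0$, and then $f_p$ itself is horizontal. This gives (2).
\end{proof}

\begin{remark}\label{rem:A}
Without assuming (b), we can run this proof with $P_0$ replaced by any compact set $A$ of parameters of nonconstant vertical curves. We obtain an arbitrarily small homotopy in which each $f^t_p$ is horizontal or equal to $f_p$, and is horizontal if $p\in A$ and $t>0$.
\qed\end{remark}

\section{Legendrian curves of class $\Ascr^r$}\label{sec:Ar}

Let $r\in\{1,2,\ldots,\infty\}$. A map is of class $\Ascr^r$ if it is of class $\Cscr^r$ on $M$ and holomorphic in $\mathring M=M\setminus bM$. Let $\Lscr^r(M,X)$ be the space of Legendrian curves of this class with the $\Cscr^r$ topology. Families are now continuous maps from compact Hausdorff spaces to $\Lscr^r(M,X)$, and smallness refers to $\Cscr^k(M,X)$ for finite $k\le r$.

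\begin{proposition}\label{prop:Ar}
Proposition \ref{prop:local}, Corollary \ref{cor:single}, Theorem \ref{th:main}, and Remark \ref{rem:A} hold with $\Lscr^r(M,X)$ in place of $\Lscr(M,X)$.
\end{proposition}

In place of \eqref{eq:u} we use a linear version of the period correction in \cite[Lemma 2.1]{FL18} and \cite[Proposition 11]{FL22}. The part of the essential singularity is played by the following standard consequence of the theorems of Riesz and Baire: an infinite-dimensional Fr\'echet space is not $\sigma$-compact.

\begin{proof}
Only Proposition \ref{prop:local} needs a new proof, since the other statements follow from it as before.

We first find the normalising map $v$. Let $[\zeta]$ be the vertical component of $f_*$. By Sard's theorem, after a generic linear change of coordinates in $B$, the components $\zeta_0,\zeta_1$ have no common zeros on $M$, $\zeta_0$ has no zeros on $bM$, and $w=\zeta_1/\zeta_0$ is nonconstant. So $w$ has finitely many poles, all in $\mathring M$. Choose $q\in\Oscr(\wt M)$ whose divisor is the polar divisor of $w$, and then $v_1\in\Oscr(\wt M)$ such that $1-v_1qw$ vanishes on this divisor. Then $v_0=(1-v_1qw)/q$ belongs to $\Ascr^r(M)$, and $v_0q+v_1qw=1$. Since $[\zeta_0:\zeta_1]=[q:qw]$, the conditions \eqref{eq:Omega} with $v=(v_0,v_1,0,\ldots,0)$ define an open neighbourhood $\Omega$ of $f_*$. On $\Omega$, the lifting $h\in\Ascr^r(M)^{n+1}$ depends continuously on $f$.

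Next we consider periods. We may assume that $\wt M$ is $M$ with an open collar attached. Choose piecewise smooth Jordan curves $C_1,\ldots,C_l\subset\mathring M$, meeting only at one common point, which form a basis of $H_1(M;\Z)$ and whose union $C$ is such that $\wt M\setminus C$ has no relatively compact components. By the Bishop--Mergelyan theorem \cite{Bishop}, every continuous function on $C$ is a uniform limit of functions in $\Oscr(\wt M)$. Let $E=\Ascr^{r-1}(M)$, where $\infty-1=\infty$. For $(g,[h])\in\Omega$, define
\[
	\Pi_h\colon E\to\C^{2l},\qquad
	\Pi_h\psi=\Bigl(\int_{C_j}\psi h_0\,\theta,\ \int_{C_j}\psi h_1\,\theta\Bigr)_{j=1,\ldots,l}.
\]
This map is surjective. Indeed, suppose that $a_j,b_j\in\C$ and
\[
	\sum_{j=1}^l\int_{C_j}\psi\,(a_jh_0+b_jh_1)\,\theta=0
\]
for all $\psi\in E$. Then the same holds for all continuous $\psi$ on $C$. Hence $a_jh_0+b_jh_1$ vanishes on $C_j$, and therefore on $M$, so $a_j=b_j=0$. After shrinking $\Omega$ around $f_*$, we thus have one $2l$-dimensional subspace $E_0\subset E$ on which all the maps $\Pi_h$ are invertible.

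Now let $f_p=(g_p,[h_p])$, $p\in K$, be a family in $\Omega$. The set
\[
	S=\{v_0\,g_{p,1}'-v_1\,g_{p,0}' : p\in K\}\subset E
\]
is compact, so $E_0+\R S$ is $\sigma$-compact; here $\R S$ is the set of real multiples of elements of $S$. Choose $\psi\in E\setminus(E_0+\R S)$, fix $x_0\in M$, and set
\[
	\psi_p=\psi-(\Pi_{h_p}|_{E_0})^{-1}\Pi_{h_p}\psi,\qquad
	u_p(x)=\int_{x_0}^x\psi_p\,h_p^\perp\,\theta .
\]
Since $\Pi_{h_p}\psi_p=0$, the map $u_p\in\Ascr^r(M)^{n+1}$ is well defined. It depends continuously on $p$ and satisfies $h_p\cdot u_p'=0$. So \eqref{eq:push} is a homotopy in $\Lscr^r(M,X)$ for small $\epsilon>0$. If $g_p+\epsilon s\,u_p$ were constant for some $s>0$, then $g_p'=-\epsilon s\,\psi_ph_p^\perp$, and $h_p\cdot v=1$ would give
\[
	\epsilon s\,\psi_p=v_0\,g_{p,1}'-v_1\,g_{p,0}'\in S .
\]
This contradicts the choice of $\psi$.
\end{proof}

\section{Families containing constant curves}\label{sec:constant}

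In this section, curves belong either to $\Lscr(M,X)$ or to $\Lscr^r(M,X)$.

\begin{theorem}\label{th:all}
Let $Q$ be a closed subset of a compact Hausdorff space $P$, and let $(f_p)_{p\in P}$ be any family of Legendrian curves $M\to X$ such that $f_p$ is horizontal for $p\in Q$. Then there is an arbitrarily small homotopy $(f^t_p)$, fixed for $p\in Q$, such that all the curves $f^1_p$ are horizontal.
\end{theorem}

Taking for $P$ a closed ball and for $Q$ its boundary, we obtain the following.

\begin{corollary}
The inclusion of the subspace of horizontal curves into $\Lscr^r(M,X)$ is a weak homotopy equivalence.
\end{corollary}

The same holds for $\Lscr(M,X)$ with the colimit topology, because continuous maps from a closed ball to that space are families in our sense \cite[Proposition 23]{FL22}.

Call a homotopy $(f^t_p)$ {\em good} if every $f^1_p$ is horizontal, and if $f^t_p$ is horizontal for all $t$ whenever $f_p$ is horizontal.

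\begin{lemma}\label{lem:Darboux}
Let $B\subset Z$ be a chart and let $D=B\times\{\zeta_0\ne0\}\subset X$. Every family $(f_p)_{p\in K}$ of Legendrian curves with $f_p(M)\subset D$ has an arbitrarily small good homotopy.
\end{lemma}

\begin{proof}
Write $z=z_0$, $y=(z_1,\ldots,z_n)$, and $w=(\zeta_1,\ldots,\zeta_n)/\zeta_0$, so that $D$ is a domain in $\C^{2n+1}$ with the contact form $dz+w\cdot dy$. A Legendrian curve $f=(z,y,w)$ is horizontal if and only if $y$ is nonconstant. Fix $x_0\in M$ and associate to $f$ the Legendrian curve
\[
	\hat f=\bigl(z(x_0)-w(x_0)\cdot(y-y(x_0)),\ y,\ w(x_0)\bigr)
\]
in $\C^{2n+1}$. If $f$ is constant, then $\hat f=f$. For fixed $y$ the Legendrian equation is linear in $(z,w)$, so the segment from $f$ to $\hat f$ consists of Legendrian curves.

Let $\|\cdot\|$ be the $\Cscr^k(M)$ norm and let $\delta>0$. We perform three homotopies in succession, each time denoting the new family by $(f_p)$ again. Each of them keeps horizontal curves horizontal and moves all curves by less than $\delta$. In particular, the images of $M$ stay in $D$ if $\delta$ is small.

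The set $A$ of those $p$ for which $f_p$ is vertical and $\|\hat f_p-f_p\|\ge\delta$ is compact, and the corresponding curves are nonconstant. The first homotopy is given by Remark \ref{rem:A}. After it, we have $\|\hat f_p-f_p\|<\delta$ on the compact set $K_0$ of those $p$ for which $f_p$ is still vertical.

Choose a continuous function $\rho\colon K\to[0,1]$ which equals $1$ near $K_0$ and is supported in the open set where $\|\hat f_p-f_p\|<\delta$. The second homotopy is $f_p+t\rho(p)(\hat f_p-f_p)$. It changes neither $y_p$ nor $K_0$, and after it $w_p$ is constant on $M$ whenever $\rho(p)=1$.

Finally, choose a function $\psi$ such that $y_{p,1}+s\psi$ is nonconstant for all $p\in K$ and $s>0$. For a family holomorphic on $U\supset M$, take $\psi=e^{1/\varphi}$ as in Sect.\ \ref{sec:local}. In the class $\Ascr^r$, take $\psi\in\Ascr^r(M)$ outside the $\sigma$-compact set $\C+\R\{y_{p,1}:p\in K\}$. Let $\chi\colon K\to[0,1]$ be continuous, positive on $K_0$, and zero where $\rho<1$. With $e_1=(1,0,\ldots,0)\in\C^n$ and $\epsilon>0$ small, the third homotopy is
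\[
	(z_p-s\psi\,w_{p,1},\ y_p+s\psi\,e_1,\ w_p),\qquad s=\epsilon t\chi(p).
\]
These curves are Legendrian, since $w_p$ is constant whenever $s>0$. They are horizontal if $s>0$ or $p\notin K_0$, hence for all $p$ when $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Every vertical curve has an open neighbourhood in which all families have arbitrarily small good homotopies. For nonconstant curves this follows from Propositions \ref{prop:local} and \ref{prop:Ar}, and for constant curves from Lemma \ref{lem:Darboux}. Using such neighbourhoods, choose $\Omega_j$, $\chi_j$, and $K_j$ as in the proof of Theorem \ref{th:main}, but now so that the sets $\{\chi_j=1\}$ cover $P_0$.

For $j=1,\ldots,m$ in turn, take a good homotopy $(G^s_p)$ of the restriction of the current family to $K_j$. Deform the family by $G^{t\chi_j(p)}_p$, $t\in[0,1]$, leaving it fixed outside $K_j$. If these homotopies are small enough, the curves with parameters in $K_i$ remain in $\Omega_i$ for every $i$, so the process can continue. Step $j$ keeps horizontal curves horizontal and makes the curves with $\chi_j(p)=1$ horizontal. The concatenation of the $m$ steps is the required homotopy.
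\end{proof}

\end{document}
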